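\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=0pt}

\newcommand{\F}{\mathbb F}
\newcommand{\CMSO}{\mathrm{CMSO}}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}

\title{\bfseries A short proof that recognizability equals\\
CMSO-definability for graphs of rank-width at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kalampakas's theorem that VR-recognizability and
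definability in counting monadic second-order logic agree on graphs of
rank-width at most two. For every such graph we define, in the logic, a
laminar tree in which each union of siblings has cut-rank at most four.
In a split-prime graph the construction starts from the sets of cut-rank
two whose rank rises whenever one vertex is removed. The resulting tree is
then refined twice along lattices of minimum cuts. The argument rests on
submodularity, Dilworth's theorem, and Cunningham's split decomposition.
It needs neither the theory of flowers nor the factorization forests on
which the earlier proofs depend.
\end{abstract}

\section{Introduction and main result}

Every graph property definable in counting monadic second-order logic
(\(\CMSO\)) is recognizable, that is, it can be evaluated with finitely
many states along graph decompositions~\cite{Courcelle90,CE12}. The
converse is harder, because a formula receives only the graph and has to
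find a decomposition by itself. Boja\'nczyk and Pilipczuk proved the
converse for bounded tree-width~\cite{BP16}, and Boja\'nczyk, Grohe, and
Pilipczuk proved it for bounded linear clique-width~\cite{BGP21}. The case
of rank-width one follows from the transduction of split decompositions by
Campbell, Guillon, Kant\'e, Kim, and K\"ohler~\cite{CampbellEtAl}.

Kalampakas settled rank-width two~\cite{Kalampakas26}. His proof uses the
flowers and partial trees of Clark and Whittle~\cite{ClarkWhittle} and a
display theorem of Hall, Oxley, Semple, and Whittle~\cite{HOSW02} to obtain
torsos of bounded linear clique-width. It then applies the theorem
of~\cite{BGP21}, which rests on Simon's factorization forests. Siebertz has
since proved a stronger theorem, covering every bound on
rank-width~\cite{Siebertz26}. His proof uses the Clark--Whittle theory,
adapts the arguments of~\cite{HOSW02} and~\cite{BGP21}, and also invokes
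the transduction of~\cite{BP16}. We show that rank-width two requires none
of these tools.

Our conventions are those of~\cite{Kalampakas26}. Graphs are finite,
simple, and undirected. The logic \(\CMSO\) has the adjacency relation,
quantifiers over vertices and vertex sets, and tests for cardinality modulo
fixed integers. The VR algebra has one sort for each finite alphabet,
consisting of the graphs with vertices labelled from that alphabet, taken
up to isomorphism. Its operations are disjoint union, relabelling, and
adding all edges between two label classes. A graph property is
\emph{globally VR-recognizable} if it is a union of classes, in the
one-label sort, of a congruence with finitely many classes in each sort.

\begin{theorem}[Main theorem; Kalampakas~\cite{Kalampakas26}]\label{thm:main}
Let \(\mathcal C_2\) be the class of graphs of rank-width at most two, and
let \(\mathcal L\subseteq\mathcal C_2\). The following conditions are
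equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\mathcal L=\mathcal P\cap\mathcal C_2\) for some globally
      VR-recognizable property \(\mathcal P\);
\item \(\mathcal L=\{G\in\mathcal C_2:G\models\varphi\}\) for some
      \(\CMSO\) sentence \(\varphi\).
\end{enumerate}
\end{theorem}

The content lies in the implication from (i) to (ii). We obtain it by
defining a decomposition outright. Two sets \emph{overlap} if they meet
and neither contains the other. A \emph{laminar tree} on a set \(V\) is a
family of nonempty subsets, called \emph{nodes}, which contains \(V\) and
all singletons and has no two overlapping members. A node that is not a
singleton is \emph{inner}. Its \emph{children} are the maximal nodes
properly contained in it, and they partition it. If \(V\) is the vertex
set of a graph, the \emph{width} of an inner node is the largest cut-rank
of a union of its children. The width of the tree is the largest width of
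an inner node. This measure comes from the work of DeVos, Kwon, and Oum on
rank-depth~\cite{DKO20}.

A class \(\mathcal C\) has \emph{definable trees of width at most \(k\)} if
there is one \(\CMSO\) formula \(\tau(X,P_1,\ldots,P_m)\) such that, in
every \(G\in\mathcal C\) and for some choice of the vertex sets
\(P_1,\ldots,P_m\), the sets \(X\) satisfying \(\tau\) form a laminar tree
on \(V(G)\) of width at most \(k\). We call the \(P_i\) \emph{parameters}.

\begin{theorem}[Definable trees]\label{thm:trees}
The class \(\mathcal C_2\) has definable trees of width at most four.
\end{theorem}

With some constant in place of four, this also follows
from~\cite{Siebertz26}; our contribution is the proof. We keep the outline
of~\cite{Kalampakas26}: treat split-prime graphs first, start from a
canonical laminar family of cores, and finish with the split decomposition.
The new ingredients are as follows. First, we set aside two vertices as a
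root. The remaining sets of cut-rank at most two are then closed under
intersection, and the cores can be described directly as the \emph{solid}
sets of Section~\ref{sec:solid}. Second, the sets of cut-rank at most two
between a fixed subset of a node and the node itself form a lattice.
Dilworth's theorem lets us define a chain through this lattice, which
replaces the appeal to~\cite{BGP21}. Third, no solid set overlaps a block
of the lattice. This short uncrossing argument replaces the flower theory
and shows that two rounds of refinement suffice
(Section~\ref{sec:lattice}). Section~\ref{sec:evaluation} evaluates a
recognizable property on any definable tree of bounded width, and
Section~\ref{sec:split} removes the assumption of primality. Several
auxiliary steps are known. We credit them where they occur and include
their proofs.

\section{Connectivity and logical preliminaries}

Let \(G\) be a graph with vertex set \(V\) and adjacency matrix \(M\) over
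\(\F_2\), and write \(N(v)\) for the neighbourhood of \(v\). The
\emph{cut-rank} \(\rho(X)=\rho_G(X)\) of \(X\subseteq V\) is the rank of
\(M[X,V\setminus X]\). We have \(\rho(X)=\rho(V\setminus X)\leq|X|\), and
\(\rho\) is submodular~\cite{OumSeymour06}:
\begin{align}
 \rho(X\cap Y)+\rho(X\cup Y)&\leq\rho(X)+\rho(Y),\label{eq:sub}\\
 \rho(X\setminus Y)+\rho(Y\setminus X)&\leq\rho(X)+\rho(Y).\label{eq:pos}
\end{align}
The second inequality is the first applied to \(X\) and \(V\setminus Y\).
If \(\rho(X)\leq k\), the cut matrix has at most \(2^k\) distinct rows and
at most \(2^k\) distinct columns. For fixed \(k\), the condition
\(\rho(X)\leq k\) is definable, since it says that any \(k+1\) rows are
linearly dependent.

A graph with at least two vertices has \emph{rank-width} at most \(k\) if
its vertices are the leaves of a tree, with all other degrees equal to
three, in which every edge separates the leaves into two sets of cut-rank
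at most \(k\). Smaller graphs have rank-width zero. Passing to an induced
subgraph does not increase rank-width.

Nodes of a laminar tree are vertex sets, so a formula can quantify over
single nodes. The next lemma allows it to quantify over labellings of all
nodes as well. The argument is due to Boja\'nczyk~\cite{Bojanczyk23}; see
also~\cite{Courcelle25}, and~\cite{CampbellEtAl,CampbellKohler25} for
versions that use less counting.

\begin{lemma}[Representatives]\label{lem:representatives}
There is a \(\CMSO\) formula which, given a predicate for the nodes of a
laminar tree on \(V\) and suitable parameters, defines an injection from
the inner nodes to \(V\).
\end{lemma}

\begin{proof}
Given \(f:V\to\{0,1,2\}\), let the weight of a set be the residue in
\(\{0,1,2\}\) of the sum of its \(f\)-values modulo three. If one child of
each inner node is designated, we can choose \(f\) so that every designated
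child is strictly heavier than its siblings. To see this, prescribe weights
from the root downwards, starting with zero. At a node of weight
\(s\neq0\), give \(s\) to the designated child and zero to the others. At
a node of weight zero, give two to the designated child, one to another
child, and zero to the rest. The weights reaching the singletons define
\(f\).

Two such functions, taken as parameters, define a \emph{first} child and a
different \emph{second} child of each inner node. Map \(X\) to the vertex
\(x\) reached by moving to its second child \(Y\) and then following first
children. This is definable: \(x\in Y\), and every node \(Z\) with
\(x\in Z\subsetneq Y\) is a first child. It is injective, because \(Y\) is
the smallest node containing \(x\) that is not a first child.
\end{proof}

Once a tree has been defined, a labelling of its nodes by a fixed finite
alphabet can therefore be coded by a fixed number of vertex sets: one set
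per letter for the singletons, and one per letter for the representatives
of inner nodes. We may use such labellings as further parameters or
quantify over them. In particular, one parameter of this kind specifies a
union of children at every inner node simultaneously. A formula can also
count the children of a node that carry a given label, up to a fixed
threshold or modulo a fixed integer, by choosing one vertex in each.

\section{Solid sets and the canonical laminar tree}\label{sec:solid}

Call a graph \emph{split-prime} if it has at least four vertices and
\(\rho(X)\geq2\) whenever \(|X|,|V\setminus X|\geq2\). In this section and
the next, \(G\) is split-prime and has rank-width at most two.

Fix a tree witnessing the bound on rank-width. It has two leaves
\(r_1,r_2\) with a common neighbour. Put \(U=V\setminus\{r_1,r_2\}\), and
call a set \emph{thin} if it is contained in \(U\) and has cut-rank at most
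two. Every subset of \(U\) with at most two vertices is thin. Deleting
\(r_1\), \(r_2\), and their common neighbour leaves a rooted binary tree
with leaf set \(U\), in which the leaves below any node form a thin set.

\begin{lemma}[Uncrossing]\label{lem:uncross}
Let \(X\) and \(Y\) be thin.
\begin{enumerate}
\item The set \(X\cap Y\) is thin.
\item If \(|X\cap Y|\geq2\), then \(X\cup Y\) is thin.
\item If \(|Y\setminus X|\geq2\), then \(X\setminus Y\) is thin.
\item If \(|X|\geq2\), then \(X\) has a partition into two nonempty thin
      sets.
\end{enumerate}
\end{lemma}

\begin{proof}
A subset of \(U\) with at least two vertices has cut-rank at least two,
since its complement contains \(r_1\) and \(r_2\). Thus (b) follows from
\eqref{eq:sub} and (c) from \eqref{eq:pos}. Part (a) follows from
\eqref{eq:sub} if \(|X\cup Y|\geq2\), and is trivial otherwise. For (d),
take the lowest node of the binary tree that has all of \(X\) below it.
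Intersect \(X\) with the leaf sets of its two children and apply (a).
\end{proof}

\begin{definition}[Solid sets]
A nonempty thin set \(Z\) is \emph{solid} if there is no \(z\in Z\) for
which \(Z\setminus\{z\}\) is thin.
\end{definition}

Solid sets have at least four vertices. They are a rooted counterpart of
the cores in~\cite{Kalampakas26}, which are complements of the full
closures studied in~\cite{OSW04,ClarkWhittle}. Their purpose is to exclude
the one-vertex exceptions in Lemma~\ref{lem:uncross}.

\begin{lemma}[No single-vertex corners]\label{lem:solid}
Let \(Z\) be solid and \(Y\) thin.
\begin{enumerate}
\item We have \(|Z\setminus Y|\neq1\).
\item If \(|Y|\geq3\), then \(|Z\cap Y|\neq1\).
\item If \(Y\) is solid and meets \(Z\), then \(Y\cup Z\) is solid.
\end{enumerate}
\end{lemma}

\begin{proof}
If \(Z\setminus Y=\{z\}\), then \(Z\setminus\{z\}=Z\cap Y\) is thin. If
\(Z\cap Y=\{z\}\) and \(|Y|\geq3\), then \(Z\setminus\{z\}=Z\setminus Y\)
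is thin by Lemma~\ref{lem:uncross}(c). This proves (a) and (b). In (c),
the union is thin by (b) and Lemma~\ref{lem:uncross}(b). If it remained
thin after the removal of one vertex, then (a) would fail for whichever of
\(Y,Z\) contains that vertex.
\end{proof}

Following the usual passage to uncrossed members of a
family~\cite{CunninghamEdmonds80}, let \(\T_0\) consist of \(V\), \(U\),
the singletons, and the solid sets that overlap no solid set. This is a
laminar tree, definable with the parameter \(U\), and no solid set overlaps
any of its nodes.

For the rest of the section, fix an inner node \(X\subseteq U\) of
\(\T_0\). It is thin, and each of its children is solid or a singleton.
Call a set \emph{aligned} if it is a union of children of \(X\). Since a
solid set overlaps neither \(X\) nor a child of \(X\),
\begin{equation}\label{eq:aligned}
 \text{a solid set meeting \(X\) contains \(X\), lies inside a child of
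 \(X\), or is aligned.}
\end{equation}

\begin{lemma}[Aligned splitting]\label{lem:splitting}
A thin union \(Y\) of at least two children of \(X\) has a partition into
two nonempty thin aligned sets.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:uncross}(d), there is a partition \(Y=Y_1\cup Y_2\) into
nonempty thin sets. Choose one for which the fewest children meet both
parts, and suppose that a child \(C\) does. Then \(C\) is solid, so
\(C\cap Y_1=C\setminus Y_2\) has at least two vertices by
Lemma~\ref{lem:solid}(a), and likewise so does \(C\cap Y_2\). As
\(Y\neq C\), we may assume \(Y_2\not\subseteq C\). By
Lemma~\ref{lem:uncross}(b) and (c), the nonempty sets \(Y_1\cup C\) and
\(Y_2\setminus C\) are thin. They form a better partition, a contradiction.
\end{proof}

\begin{lemma}[Peeling]\label{lem:peeling}
Let \(B\) be a nonempty thin aligned set, each of whose solid subsets lies
inside a child of \(X\). Then the children contained in \(B\) have an
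ordering \(C_1,\ldots,C_m\) in which every union \(C_1\cup\cdots\cup C_j\)
is thin.
\end{lemma}

\begin{proof}
If \(B\) contains at least two children, then it is not solid, so some
\(B\setminus\{x\}\) is thin. By Lemma~\ref{lem:solid}(a), the child
containing \(x\) is not solid, and hence equals \(\{x\}\). Put this child
last and apply induction to \(B\setminus\{x\}\).
\end{proof}

\section{Lattice refinements and bounded width}\label{sec:lattice}

We first describe how to refine one node. Let \(X\) be a thin inner node
of any laminar tree on \(V\), and let \(A\) be a thin union of children of
\(X\) with \(|A|\geq2\). Put
\[
 \D=\D(A,X)=\{I: I\text{ is a thin union of children of }X
                 \text{ and }A\subseteq I\}.
\]
This family contains \(A\) and \(X\). By Lemma~\ref{lem:uncross}(a) and
(b), it is closed under intersection and union.

We use the classical description of such a
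lattice~\cite{Birkhoff37,PicardQueyranne80}. For \(x\in X\setminus A\),
let \(\langle x\rangle\) be the least member of \(\D\) containing \(x\).
Partition \(X\setminus A\) into \emph{blocks} according to the value of
\(\langle x\rangle\). Every block is a union of children. For a block
\(B\), write \(B^+\) for this common value, and put
\(B^-=B^+\setminus B\). By definition,
\begin{equation}\label{eq:block}
 \text{every member of \(\D\) that meets \(B\) contains \(B^+\), and in
 particular contains \(B\).}
\end{equation}
Moreover \(B^-\in\D\). Indeed, for \(y\in B^-\setminus A\), the set
\(\langle y\rangle\) is properly contained in \(B^+\), so it avoids \(B\).
Hence \(B^-\) is the union of \(A\) and these sets \(\langle y\rangle\).

The next proof is a concrete instance of the composition method for cuts
of small rank.

\begin{lemma}[Bounded antichains]\label{lem:antichain}
If \(B_1,\ldots,B_n\) are blocks for which \(B_1^-,\ldots,B_n^-\) are
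pairwise incomparable under inclusion, then \(n\leq w:=2^{20}\).
\end{lemma}

\begin{proof}
Let \(I=B_1^-\cup\cdots\cup B_n^-\in\D\). If \(B_j\) met \(B_i^-\), then
\(i\neq j\), and \eqref{eq:block} would give \(B_j^-\subseteq B_i^-\). So
each \(B_j\) is disjoint from \(I\). Also \(I\cup B_j=I\cup B_j^+\in\D\).
For \(v\notin I\) put \(t(v)=N(v)\cap I\); this takes at most four values.

For each \(B\in\{B_1,\ldots,B_n\}\), choose two vertices \(z_1,z_2\)
outside \(I\cup B\) whose columns span the column space of the cut matrix
of \(I\cup B\). Define the \emph{signature} of \(B\) to be
\[
 \Bigl(t(z_1),\ t(z_2),\
   \bigl\{(t(b),M[b,z_1],M[b,z_2]):b\in B\bigr\}\Bigr).
\]
There are at most \(4^2\cdot2^{16}=w\) signatures. For \(J\subseteq I\),
the choice of \(z_1,z_2\) gives
\[
 \rho(J\cup B)=\operatorname{rank}
   M\bigl[J\cup B,\ (I\setminus J)\cup\{z_1,z_2\}\bigr].
\]
The set of rows of this matrix, and hence its rank, is determined by \(J\)
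and the signature of \(B\).

If \(n>w\), two distinct blocks \(B_i,B_j\) have the same signature.
Taking \(J=B_i^-\) gives \(\rho(B_i^-\cup B_j)=\rho(B_i^+)\leq2\). Thus
\(B_i^-\cup B_j\) belongs to \(\D\), and it contains \(B_j^+\) by
\eqref{eq:block}. This gives \(B_j^-\subseteq B_i^-\), a contradiction.
\end{proof}

\begin{lemma}[Definable layers]\label{lem:layers}
There is a chain \(A=I_0\subsetneq I_1\subsetneq\cdots\subsetneq I_m=X\)
in \(\D\) such that, for each \(t\geq1\), the union of \(I_{t-1}\) with
any blocks contained in \(I_t\) belongs to \(\D\). The blocks and the
members of the chain are defined by fixed \(\CMSO\) formulas from the tree,
\(X\), \(A\), and \(w\) further unions of children of \(X\).
\end{lemma}

\begin{proof}
Dilworth's theorem~\cite{Dilworth50} states that a finite partial order
with no antichain larger than \(w\) is a union of \(w\) chains. By
Lemma~\ref{lem:antichain}, we can therefore colour the blocks with
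\(1,\ldots,w\) so that the sets \(B^-\) of any one colour form a chain
under inclusion. The unions of the colour classes are our parameters. For
a block \(B\) and a colour \(c\), put
\[
 L_c(B)=\{B':B'\text{ is a block of colour }c
              \text{ and }(B')^-\subseteq B^-\}.
\]
For fixed \(c\), any two of these families are comparable under inclusion.
Comparing the tuples \((L_1(B),\ldots,L_w(B))\) lexicographically thus
gives a linear preorder on the blocks. Let \(I_t\) be the union of \(A\)
and the blocks in its first \(t\) equivalence classes. The family \(\D\),
the blocks, the sets \(B^-\), the inclusions \(L_c(B)\subseteq L_c(B')\),
and hence the sets \(I_t\), are all expressed in \(\CMSO\) by writing out
their definitions.

Suppose that a block \(B'\) is contained in \(B^-\). Then
\((B')^-\subsetneq B^-\) by \eqref{eq:block}, so
\(L_c(B')\subseteq L_c(B)\) for all \(c\). When \(c\) is the colour of
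\(B\), the inclusion is strict, as witnessed by \(B\) itself. Hence \(B'\)
strictly precedes \(B\). It follows that every block \(B\) in the \(t\)-th
class satisfies \(B^-\subseteq I_{t-1}\), that is,
\(I_{t-1}\cup B=I_{t-1}\cup B^+\). Since \(\D\) is closed under union, the
first assertion follows by induction on \(t\).
\end{proof}

\begin{construction}[Refinement]\label{con:refine}
To \emph{refine \(X\) from \(A\)}, add to the tree all blocks and all sets
\(I_0,\ldots,I_m\) of Lemma~\ref{lem:layers}.
\end{construction}

The result is again a laminar tree. For \(t\geq1\), the children of
\(I_t\) are \(I_{t-1}\) and the blocks in \(I_t\setminus I_{t-1}\). A
union of these children is either a member of \(\D\) or the difference of
two members. By \eqref{eq:pos},
\begin{equation}\label{eq:four}
 \text{each of the nodes \(I_1,\ldots,I_m=X\) has width at most four.}
\end{equation}
The set \(A\) and each block is either an old child of \(X\) or a union of
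several old children, which become its children. Old nodes other than
\(X\) keep their children. All parameters of the construction are unions
of children of \(X\). By Lemma~\ref{lem:representatives}, we may therefore
refine any collection of nodes of a definable tree simultaneously, and the
resulting tree is definable.

It remains to control the blocks. The following lemma is the main
structural step.

\begin{lemma}[Blocks can be peeled]\label{lem:blocks}
Let \(X\subseteq U\) be a node of \(\T_0\) with \(|X|\geq5\). There is a
thin aligned set \(A\) with \(|A|\geq3\), which is a child of \(X\) or has
at most four vertices, such that every block \(B\) of \(\D(A,X)\) has the
following properties:
\begin{enumerate}
\item \(B\) is thin;
\item every solid subset of \(B\) lies inside a child of \(X\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(X_0=X\). As long as \(X_i\) has at least five vertices and is not a
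child of \(X\), split it by Lemma~\ref{lem:splitting} and let \(X_{i+1}\)
be a part with at least three vertices. Let \(A\) be the last set obtained.
All the \(X_i\) belong to \(\D=\D(A,X)\).

By \eqref{eq:block}, a block \(B\) lies in one of the discarded thin parts
\(S=X_i\setminus X_{i+1}\). The set \(S\cap B^+\) is thin and avoids
\(A\subseteq B^-\). Hence \(B=(S\cap B^+)\setminus B^-\) is thin by
Lemma~\ref{lem:uncross}(c). This proves (a).

Suppose that (b) fails, and let \(Y\) be a maximal solid subset of \(B\)
that lies inside no child of \(X\). Since \(Y\subsetneq X\), it is not a
node of \(\T_0\), so it overlaps a solid set \(Z\). The union \(Y\cup Z\)
is solid by Lemma~\ref{lem:solid}(c), so the maximality of \(Y\) gives
\(Z\not\subseteq B\). Thus \(Z\) overlaps the aligned set \(B\), and
\eqref{eq:aligned} shows that \(Z\) is aligned. There are two cases.
\begin{itemize}
\item If \(Z\) meets \(B^-\), then \(|Z\cap B^-|\geq2\) by
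      Lemma~\ref{lem:solid}(b), because \(|B^-|\geq|A|\geq3\). Hence
      \(B^-\cup Z\in\D\) by Lemma~\ref{lem:uncross}(b).
\item If \(Z\) avoids \(B^-\), then \(Z\setminus B^+=Z\setminus B\) is
      nonempty, so it has at least two vertices by
      Lemma~\ref{lem:solid}(a). Hence \(B^+\setminus Z\in\D\) by
      Lemma~\ref{lem:uncross}(c).
\end{itemize}
In either case a member of \(\D\) meets \(B\) without containing it,
contrary to \eqref{eq:block}.
\end{proof}

\begin{proposition}[Prime graphs]\label{prop:prime}
The split-prime graphs of rank-width at most two have definable trees of
width at most four.
\end{proposition}

\begin{proof}
Start with \(\T_0\). The root has children \(\{r_1\}\), \(\{r_2\}\), and
\(U\), so its width is at most two. An inner node with at most four
vertices has width at most four. Refine every other inner node \(X\) from
the set \(A\) given by Lemma~\ref{lem:blocks}. By \eqref{eq:four} and the
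choice of \(A\), the only nodes that can now have width greater than four
are blocks \(B\) consisting of at least two old children.

By Lemmas~\ref{lem:blocks} and~\ref{lem:peeling}, the children of such a
block have an ordering \(C_1,\ldots,C_m\) with thin initial unions. Refine
each such \(B\) from \(A'=C_1\cup C_2\). The unions
\(C_1\cup\cdots\cup C_j\) with \(j\geq2\) belong to \(\D(A',B)\), so the
blocks of this lattice are just the existing nodes \(C_3,\ldots,C_m\). The
node \(A'\) is thin and has two thin children, so its width is at most two.
The remaining members of the new chain have width at most four by
\eqref{eq:four}. After these two rounds, the tree is definable and has
width at most four.
\end{proof}

\section{Labels and finite-state evaluation}\label{sec:evaluation}

In this section \(G\) is an arbitrary graph. We show that a laminar tree
of bounded width can be read as a term over a finite alphabet. Statements
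like the next lemma appear in~\cite{DKO20,BojanczykOhlmann24}.

\begin{lemma}[Local labels]\label{lem:labels}
For every \(k\) there is a finite set \(\Lambda\) such that each inner node
\(X\) of width at most \(k\) has a labelling \(\ell_X:X\to\Lambda\) with
the following properties:
\begin{enumerate}
\item vertices with the same label have the same neighbours outside \(X\);
\item vertices of a child \(C\) with the same neighbours outside \(C\) have
      the same label;
\item for \(x,y\) in different children, \(M[x,y]\) depends only on
      \((\ell_X(x),\ell_X(y))\).
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a union \(Y\) of children that maximizes the rank \(r\leq k\) of
\(M[Y,X\setminus Y]\). Choose \(P\subseteq Y\) and
\(R\subseteq X\setminus Y\), both of size \(r\), with \(M[P,R]\)
invertible. Call the at most \(2k\) children meeting \(P\cup R\)
\emph{special}. Label a vertex \(x\) of a special child \(C\) by the pair
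\((C,N(x)\setminus C)\). Label any other vertex \(x\) by the list of sets
\(N(x)\cap Z\), where \(Z\) ranges over the special children and
\(V\setminus X\). Each such \(Z\) has cut-rank at most \(k\), so at most
\(2k\cdot2^k+2^{k(2k+1)}\) labels occur. Rename them injectively into a
fixed set \(\Lambda\) of this size. Properties (a) and (b) are immediate.

For (c), let \(x,y\) lie in different children, and let \(x',y'\) be
another such pair with the same respective labels. If \(x\) lies in a
special child \(C\), then \(x'\in C\),
\(N(x)\setminus C=N(x')\setminus C\), and \(N(y)\cap C=N(y')\cap C\).
Hence \(M[x,y]=M[x',y]=M[x',y']\). The same applies if \(y\) lies in a
special child. Otherwise, the union of the children meeting \(P\cup\{x\}\)
avoids \(R\cup\{y\}\). By the maximality of \(r\), the matrix
\(M[P\cup\{x\},R\cup\{y\}]\) is singular, which means that
\[
 M[x,y]=M[x,R]\,M[P,R]^{-1}M[P,y].
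\]
The right-hand side, read as zero when \(r=0\), is determined by the labels
of \(x\) and \(y\).
\end{proof}

The remaining argument is the standard evaluation of an automaton on
unordered trees; compare~\cite{Courcelle90,BGP21}.

\begin{proposition}[Recognizable implies definable]\label{prop:evaluation}
Suppose that \(\mathcal C\) has definable trees of width at most \(k\). For
every globally VR-recognizable property \(\mathcal P\), there is a
\(\CMSO\) sentence that agrees with \(\mathcal P\) on \(\mathcal C\).
\end{proposition}

\begin{proof}
Take \(\Lambda\) from Lemma~\ref{lem:labels} and fix \(a_0\in\Lambda\).
For a symmetric relation \(E\subseteq\Lambda^2\) and \(\Lambda\)-labelled
graphs \(H,H'\), let \(H\otimes_EH'\) be their disjoint union together with
all edges between \(H\) and \(H'\) whose pair of labels lies in \(E\). This
operation is associative and commutative. It is composed of VR operations:
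move the labels of \(H'\) to a second copy of \(\Lambda\), take the
disjoint union, add the edges, and move the labels back.

An \emph{annotation} of a laminar tree assigns a symmetric relation
\(E_X\subseteq\Lambda^2\) to each inner node \(X\), and a relabelling
\(\pi_C:\Lambda\to\Lambda\) to each node \(C\neq V\). It determines a
\(\Lambda\)-labelled graph \(G_X\) on each node \(X\). For a singleton,
this is one vertex labelled \(a_0\). For a node with children
\(C_1,\ldots,C_m\), it is
\begin{equation}\label{eq:term}
 G_X=\pi_{C_1}(G_{C_1})\otimes_{E_X}\cdots\otimes_{E_X}\pi_{C_m}(G_{C_m}).
\end{equation}
Call the annotation \emph{correct} if \(G_V\) has the same edges as \(G\).

Every tree of width at most \(k\) has a correct annotation. Take the
labellings \(\ell_X\) of Lemma~\ref{lem:labels}, and use the label \(a_0\)
at singletons. If \(C\) is a child of \(X\), then (a) for \(C\) and (b) for
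\(X\) give a map \(\pi_C\) with \(\ell_X=\pi_C\circ\ell_C\) on \(C\). Let
\(E_X\) consist of the label pairs of adjacent vertices in different
children of \(X\). By (c) and induction, \(G_X\) is \(G[X]\) labelled by
\(\ell_X\).

Correctness is expressible in \(\CMSO\). To find the label of \(x\) in
\(G_X\), quantify over a labelling of the nodes containing \(x\) that
starts with \(a_0\) at \(\{x\}\) and follows the maps \(\pi_C\). Two
distinct vertices are adjacent in \(G_V\) exactly when their labels in
\(G_X\) are related by \(E_X\), where \(X\) is the smallest node containing
both.

Now fix a congruence recognizing \(\mathcal P\), and let \(Q\) be its
finite set of classes of \(\Lambda\)-labelled graphs. The relabellings and
the operations \(\otimes_E\) act on \(Q\). Since forgetting labels is a VR
operation, the class of a labelled graph determines whether its underlying
graph is in \(\mathcal P\); if it is, call the class \emph{accepting}. A
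\emph{run} labels each node \(X\) by some \(q_X\in Q\), so that singletons
receive the class of the vertex labelled \(a_0\), and \eqref{eq:term} holds
with each \(G_X\) replaced by \(q_X\). An annotation has exactly one run,
in which \(q_X\) is the class of \(G_X\).

Being a run is also expressible in \(\CMSO\). Each \((Q,\otimes_E)\) is a
finite commutative semigroup, so there are \(n_0,p\geq1\) such that
\(q^{n+p}=q^n\) for all \(q\in Q\) and \(n\geq n_0\). The product at \(X\)
is therefore determined by \(E_X\) and by the number of children \(C\) with
\(\pi_C(q_C)=q\) for each \(q\), counted exactly below \(n_0\) and modulo
\(p\) from there on.

Our sentence asserts the existence of parameters for which the given
formula defines a laminar tree, parameters for which the formula of
Lemma~\ref{lem:representatives} defines an injection on its inner nodes, a
correct annotation, and a run with \(q_V\) accepting. For any such
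witnesses, \(q_V\) is the class of a labelled copy of \(G\), so
\(G\in\mathcal P\). Conversely, we have shown that witnesses exist for
every \(G\in\mathcal C\cap\mathcal P\).
\end{proof}

\section{From prime graphs to all graphs}\label{sec:split}

We use the split decomposition theorem in its rooted form; see
also~\cite{CunninghamEdmonds80,Courcelle06}.

\begin{theorem}[Cunningham~\cite{Cunningham82}]\label{thm:split}
Let \(G\) be a connected graph and \(r\in V\). Let \(\mathcal S\) be the
family of nonempty sets \(X\subseteq V\setminus\{r\}\) with
\(\rho(X)\leq1\), and call a member \emph{strong} if it overlaps no member
of \(\mathcal S\). In the laminar tree on \(V\setminus\{r\}\) formed by the
strong members, every inner node \(X\) satisfies one of the following:
\begin{enumerate}
\item every nonempty union of children of \(X\) belongs to \(\mathcal S\);
\item \(X\) has at least three children, and the only unions of its
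      children in \(\mathcal S\) are \(X\) and the children themselves.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let \(G\in\mathcal C_2\), and choose a vertex \(r_K\) in each connected
component \(K\). A subset of \(K\) has the same cut-rank in \(G[K]\) as in
\(G\). Let \(\T\) consist of \(V\), the components, the singletons, and the
strong sets of each component \(K\) with respect to \(r_K\). This laminar
tree is definable with the set of chosen vertices as parameter. If \(G\) is
disconnected, the root has width zero. A component \(K\) with at least two
vertices has the two children \(\{r_K\}\) and \(K\setminus\{r_K\}\), so its
width is one. Nodes of type (a) also have width one. It remains to refine
the nodes of type (b).

Let \(X\subseteq K\) be such a node. Call its children and the set
\(K\setminus X\) its \emph{parts}. Every part has cut-rank exactly one.
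Thus it contains a vertex with a neighbour outside the part, and all such
vertices have the same neighbours outside the part. Choose one such vertex
from each part, and let \(H\) be the subgraph they induce. Whether two
chosen vertices are adjacent depends only on their parts. Deleting zero and
repeated rows and columns from the cut matrix gives
\begin{equation}\label{eq:quotient}
 \rho_G(Y)=\rho_H(Y\cap V(H))\qquad\text{for every union \(Y\) of parts.}
\end{equation}
By (b) and the symmetry of cut-rank, \(H\) is split-prime. Being an induced
subgraph of \(G\), it has rank-width at most two.
Proposition~\ref{prop:prime} therefore gives a laminar tree on \(V(H)\) of
width at most four, defined in \(H\) by a fixed formula \(\tau\) with
suitable parameters.

Re-root this tree at the vertex \(o\) chosen from \(K\setminus X\): replace
every node containing \(o\) by its complement in \(V(H)\), and discard the
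empty set. This gives a laminar tree on \(V(H)\setminus\{o\}\). Each union
of siblings in it is a union of siblings in the old tree or the complement
of one, so it has \(\rho_H\)-value at most four. In each of its nodes,
replace the vertices by the children of \(X\) they were chosen from, and
add the resulting sets to \(\T\). By \eqref{eq:quotient}, the node \(X\)
and all the new nodes now have width at most four. Doing this at every node
of type (b) gives a laminar tree of width at most four.

This tree is definable. The parameters of \(\tau\) at \(X\) correspond to
sets of parts. By Lemma~\ref{lem:representatives}, we can store them for
all \(X\) at once, recording the membership of each child at that child and
the membership of \(K\setminus X\) at \(X\). To test whether a nonempty
union \(Y\) of children of \(X\) was added, a formula chooses the vertices
of \(H\), reads off the parameters, and checks that \(\tau\), relativized
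to \(H\), holds for \(Y\cap V(H)\) or for \(V(H)\setminus Y\). The answer
does not depend on the vertices chosen.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:trees} and Proposition~\ref{prop:evaluation} show that (i)
implies (ii). For the converse, let \(\mathcal P\) be the class of all
graphs satisfying \(\varphi\). Courcelle's recognizability
theorem~\cite{Courcelle90,CE12} states that every \(\CMSO\)-definable graph
property is VR-recognizable, and \(\mathcal L=\mathcal P\cap\mathcal C_2\).
\end{proof}

\section{Conclusion}

On graphs of rank-width at most two, one formula defines a decomposition of
width four that serves for every recognizable property. In the split-prime
case it is built from the solid sets and two applications of the same
lattice refinement. The rank decomposition whose existence is assumed is
used only to choose the two root vertices and to split a thin set in two.

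The step particular to rank two is Lemma~\ref{lem:uncross}. After the split
decomposition, the only cuts of smaller rank are those with at most one
vertex on a side, and solid sets are designed to avoid exactly these. At
higher rank both sides of such a cut can be large, so the present argument
does not give the general theorem of Siebertz~\cite{Siebertz26}.

\end{document}
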